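\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref,fullpage}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\gnd}{\ensuremath{\mathsf{GND}}}
\newcommand{\e}{\mathsf{e}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Exact Competitive Ratios for Online Network Design\\ with Start-Up Costs and Approximate Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online generalized network design, each arriving request must be assigned a feasible set of resources. A resource $e$ with load $x>0$ costs $f_e(x)=\sigma_e+\xi_e x^{\alpha_e}$, and feasible sets are found by a $\tau$-approximate min-cost oracle. Nagarajan and Wang obtained the competitive ratio $O(q\tau+(\e\alpha\tau)^\alpha)$, where $q=\max_e(\sigma_e/\xi_e)^{1/\alpha_e}$ and $\alpha=\max_e\alpha_e$. Li, Li and Nagarajan recently improved the second term, at the price of a factor $\alpha$ in the first.

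We determine the optimal ratio exactly, for every such cost function and every $\tau$. For deterministic algorithms it is
\[\max\left\{\tau K,\ \big((1+1/\tau)^{1/\alpha}-1\big)^{-\alpha}\right\},\qquad\text{where } K=\max_e\sup_{n\in\mathbb N}\frac{nf_e(1)}{f_e(n)}\le 1+q.\]
Thus the losses due to start-up costs and to congestion do not add up: only the larger one is paid. The same holds for randomized algorithms, with the second term replaced by a moment that is exponentially smaller in $\alpha$. The algorithms run in polynomial time and extend to a wider class of non-convex costs. For $\tau=1$ the lower bounds are unconditional and hold for routing in directed graphs. For $\tau>1$ they hold against all algorithms making subexponentially many oracle calls.
\end{abstract}

\section{Introduction}
In many network design problems, requests share resources and each resource incurs a cost that depends on its total load. Concave costs model economies of scale, and reward placing requests together. Convex costs, such as the energy used by a speed-scalable device, reward keeping them apart. A device that also draws power when idle shows both effects. The standard model for it~\cite{AAZZ} is the {\em (dis)economies of scale}, or {\em (D)oS}, function
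\begin{equation}\label{eq:dos}
f_e(0)=0,\qquad f_e(x)=\sigma_e+\xi_e\, x^{\alpha_e}\quad\text{for }x>0,
\end{equation}
where $\sigma_e\ge0$, $\xi_e>0$ and $\alpha_e\ge1$.

Emek, Kutten, Lavi and Shi~\cite{EKLS} introduced generalized network design (\gnd) to treat routing and connectivity problems under these costs in one framework. Nagarajan and Wang~\cite{NW} gave the first online algorithm for it, and Li, Li and Nagarajan~\cite{LLN} improved its dependence on the exponents. Both online algorithms begin by replacing the start-up cost with a linear term. Neither matches the known lower bounds within an absolute constant for all parameter values, and those lower bounds do not reflect the quality of the oracle. In this paper we close these gaps, including the constant factors, for both deterministic and randomized algorithms.

\subsection{Problem Definition}
An instance of \gnd\ has a set $E$ of $m$ resources with known cost functions~\eqref{eq:dos}. Requests $i=1,\dots,N$ arrive one at a time. Request $i$ has a collection $\cP_i\subseteq2^E$ of {\em replies} and a weight $w_{i,e}\ge1$ for each resource $e$. The algorithm must commit to a reply $p_i\in\cP_i$ before seeing the next request. It pays $\sum_e f_e(\ell_e)$, where $\ell_e=\sum_{i:e\in p_i}w_{i,e}$. It is $\rho$-competitive if, on every fixed instance, its expected cost is at most $\rho$ times the offline optimum. We write $q_e=(\sigma_e/\xi_e)^{1/\alpha_e}$, $q=\max_eq_e$ and $\alpha=\max_e\alpha_e$.

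\paragraph{Min-cost Oracle} Given costs $d_e\ge0$, the oracle returns a reply $p$ to the current request whose cost $d(p)=\sum_{e\in p}d_e$ is within a known factor $\tau\ge1$ of the minimum. For example, in {\em multicommodity routing} the resources are edges, the replies to a request are the paths between its two terminals, and its weight is the same on all edges. Here $\tau=1$. When the replies are Steiner trees, the known efficient oracles have $\tau>1$. Running times count oracle calls and arithmetic operations, including real powers.

\subsection{Our Results and Techniques}
We measure the economies of scale in a (D)oS function by
\[K(f):=\sup_{n\in\mathbb N}\frac{n f(1)}{f(n)},\qquad K:=\max_{e\in E}K(f_e).\]
We have $K(f_e)\le1+q_e$, because $n\sigma_e\le q_e\,\xi_e\max\{q_e,n\}^{\alpha_e}\le q_ef_e(n)$ and $n\xi_e\le f_e(n)$. Equality holds when $\alpha_e=1$. We measure the diseconomies by
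\[R_1(\alpha,\tau):=\big((1+1/\tau)^{1/\alpha}-1\big)^{-\alpha}\qquad\text{and}\qquad R_\infty(\alpha,\tau):=\E[D^\alpha],\quad D=\sum_{j\ge1}\e^{-T_j/(\alpha\tau)}.\]
Here $T_1<T_2<\cdots$ are the points of a unit-rate Poisson process, so $D$ has the generalized Dickman distribution with parameter $\alpha\tau$. For instance, $R_\infty(2,\tau)=4\tau^2+\tau$.

\begin{theorem}\label{thm:upper}
Given a $\tau$-approximate min-cost oracle, \gnd\ has
\begin{enumerate}
\item[(i)] a deterministic $\max\{\tau K,R_1(\alpha,\tau)\}$-competitive algorithm that uses one oracle call and $O(m)$ other operations per request;
\item[(ii)] for each $\epsilon\in(0,1)$, a randomized $(1+\epsilon)\max\{\tau K,R_\infty(\alpha,\tau)\}$-competitive algorithm that uses $O(\alpha/\epsilon)$ oracle calls per request and runs in polynomial time for fixed $\alpha,\tau,\epsilon$.
\end{enumerate}
\end{theorem}

Both ratios are optimal for each individual cost function.

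\begin{theorem}\label{thm:lower}
Fix $\tau\ge1$ and a (D)oS function $f$ with exponent $\alpha$, and let all resources have cost $f$. Every deterministic algorithm has competitive ratio at least $\max\{\tau K(f),R_1(\alpha,\tau)\}$, and every randomized algorithm has ratio at least $\max\{\tau K(f),R_\infty(\alpha,\tau)\}$, in the following models.
\begin{itemize}
\item For $\tau=1$, the algorithm sees all replies and has unlimited time. The bounds also hold for multicommodity routing in directed acyclic graphs whose edge costs are multiples of $f$.
\item For $\tau>1$, the algorithm learns about the replies only from the oracle, and makes $2^{o(m)}$ calls per request.
\end{itemize}
\end{theorem}

In the parameters of~\cite{NW}, that is, over all instances with $q_e\le q$ and $\alpha_e\le\alpha$, the optimal deterministic and randomized ratios are therefore
\[\max\{\tau(1+q),\,R_1(\alpha,\tau)\}\qquad\text{and}\qquad\max\{\tau(1+q),\,R_\infty(\alpha,\tau)\},\]
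the latter as an infimum. The previous upper bounds were $4(\tau\max\{q,1\}+(\e\alpha\tau)^\alpha)$ in~\cite{NW} and, for $q\ge1$, $2\max\{q\alpha/t,(\alpha/t)^\alpha\}$ with $t=\ln(1+1/\tau)$ in~\cite{LLN}. The table compares them for $\tau=1$ and $q\ge1$. Constants are rounded, and the asymptotics are derived in Appendix~\ref{app:const}.
\begin{center}
\begin{tabular}{lll}
\hline
 & general $\alpha$ & $\alpha=2$\\ \hline
Nagarajan and Wang & $O(q+(2.718\alpha)^\alpha)$ & $4q+118$\\
Li, Li and Nagarajan & $O(\alpha q+(1.443\alpha)^\alpha)$ & $\max\{5.77q,\,16.65\}$\\
Optimal, deterministic & $\Theta(q+(1.443\alpha)^\alpha)$ & $\max\{q+1,\,3+2\sqrt2\}$\\
Optimal, randomized & $\Theta(q+(1.223\alpha)^\alpha)$ & $\max\{q+1,\,5\}$\\ \hline
\end{tabular}
\end{center}
The lower bounds for $\tau>1$ concern black-box use of the oracle. They do not exclude better algorithms for a particular problem such as Steiner connectivity.

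To prove Theorem~\ref{thm:upper}, we let each resource post a price, and pass these prices to the oracle. An unused resource posts a fixed price that covers its start-up cost. Once in use, it saves the difference between its price and its marginal cost in a {\em reserve}, and posts the highest price that this reserve can justify against an offline solution. The main step is to show that this price never falls below the marginal cost. We deduce this from a Hardy-type inequality with a boundary term. The boundary term gives the reserve that a resource needs when it is first used. This amount is small enough to be financed out of the start-up price, which is why the ratio is a maximum. A single algorithm proves both parts of the theorem: it computes $M$ replies per request and picks one at random, with $M=1$ in part~(i).

For Theorem~\ref{thm:lower}, each request has a planted reply that is about $\tau$ times smaller than the others. A concentration argument shows that the oracle almost never has to disclose it.

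Finally, the algorithm extends to other non-convex costs.

\begin{theorem}\label{thm:general}
(i) Theorem~\ref{thm:upper} holds for real exponent polynomial (REP) costs $\sigma_e+\sum_j\xi_{e,j}x^{\alpha_{e,j}}$, where $\xi_{e,j}>0$ and $1\le\alpha_{e,j}\le\alpha$. Here $K$ is replaced by $1+Q$, with $Q=\max_e\min_j(\sigma_e/\xi_{e,j})^{1/\alpha_{e,j}}$.

(ii) Suppose that $f_e(0)=0$ and that the average cost $f_e(x)/x$ attains a positive minimum over $x\ge1$ at some $a_e$. On $[1,a_e]$, assume only that the average cost is at most $K'$ times this minimum. On $[a_e,\infty)$, assume that $f_e$ is convex and $f_e(x)/x^\alpha$ is non-increasing. Then there is a deterministic algorithm with ratio $\max\{\tau K',R_1(\alpha,\tau)\}$. If $\alpha\tau\ge2$, there is also a randomized algorithm with ratio $(1+\epsilon)\max\{\tau K',R_\infty(\alpha,\tau)\}$.
\end{theorem}
In part~(ii) the number of oracle calls is as in Theorem~\ref{thm:upper}, but we make no claim about the remaining computation.

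\subsection{Related Work}
For power costs ($\sigma_e=0$), the study of online load balancing began with~\cite{AAG}. Caragiannis~\cite{Car} showed that $R_1(\alpha,1)$ is the optimal deterministic ratio for that problem. Greedy algorithms for routing and resource allocation were analyzed in~\cite{GKP,KST}. The upper bound $R_1(\alpha,\tau)$ for \gnd\ with power costs is due to~\cite{LLN}, so the case $q=0$ of Theorem~\ref{thm:upper}(i) is known. Fischer, Paccagnan and Vinci~\cite{FPV} obtain optimal ratios for problems with congestion effects by running greedy on modified costs. Our prices are in the same spirit.

Caragiannis~\cite{Car} also introduced randomized load balancing algorithms that round an online fractional solution independently, as ours does. They beat greedy for integer exponents from $2$ to $137$, and have ratio $5$ at $\alpha=2$. To our recollection his bounds in this range are about $(1.22\alpha)^\alpha$, so that rate should be credited to him. Borst and Kashaev~\cite{BK} showed that $5$ is optimal for independent rounding, and that correlated rounding does better. Huang, Patton, Yang and Zhao~\cite{HPYZ} reached $4.69$. By Theorem~\ref{thm:lower}, these improvements cannot extend to routing. Offline, comparison with Poisson variables was used by Makarychev and Sviridenko~\cite{MS}.

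For (D)oS costs, poly-logarithmic guarantees are known for undirected routing when all edge costs are multiples of one function~\cite{AAZ,AIK}. These depend on the instance size and are incomparable to ours. A deterministic $\Omega(q)$ lower bound for \gnd\ appears in~\cite{NW}, following~\cite{FPS}. Our first two lower bounds adapt that construction and the tournament construction for load balancing~\cite{Car}. Our use of a value function as an invariant follows the general pattern of Burkholder's method~\cite{Ose}. Eliminating unwanted paths through high girth is a known device in routing lower bounds~\cite{AZ}.

\subsection{Paper Outline}
\S\ref{sec:hardy} proves the Hardy-type inequality, and \S\ref{sec:price} uses it to price a convex cost. \S\ref{sec:alg} gives the online algorithm. \S\ref{sec:dos} chooses its parameters and proves Theorems~\ref{thm:upper} and~\ref{thm:general}. \S\ref{sec:lb} proves Theorem~\ref{thm:lower}, with the reduction to routing in Appendix~\ref{app:route}.

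\section{A Hardy-Type Inequality for Power Functions}\label{sec:hardy}
Fix $\alpha,\tau\ge1$ and an integer $M\ge1$. Set
\[\delta=1/M,\qquad \beta=(1+\delta/\tau)^{-1},\qquad r=\beta^{-1/\alpha}.\]
Let $B_j$, $j\in\mathbb Z$, be independent Bernoulli variables with mean $\delta$, and define
\[Z=\sum_{j\ge1}B_jr^{-j},\qquad R_M(\alpha,\tau)=\E[Z^\alpha].\]
For $M=1$ this agrees with the earlier definition of $R_1$. Since $r-1\le\delta/(\alpha\tau)$, we have $\theta:=\E Z=\delta/(r-1)\ge\alpha\tau$. The next lemma is proved in Appendix~\ref{app:const}.

\begin{lemma}\label{lem:R}
(a) $R_M(\alpha,\tau)$ is non-decreasing in $\alpha$ and is at most $R_1(\alpha,\tau)$.

(b) Extend the definitions to all $\tau>0$. Then $R_M$ is non-decreasing in $\tau$, it satisfies $R_M\le(1+\frac1{M\tau})^\alpha R_\infty$, and $R_M\to R_\infty$ as $M\to\infty$.
\end{lemma}

A function $h:[0,\infty)\to[0,\infty)$ is {\em convex of degree $\alpha$} if it is convex, $h(0)=0$, and $h(x)/x^\alpha$ is positive and non-increasing for $x>0$. Then $h(x)/x$ is non-decreasing, so $h$ is superadditive. Also $h(x)^{1/\alpha}/x$ is non-increasing, so $h^{1/\alpha}$ is subadditive (a property also used in~\cite{LLN}). For any function $g$, write $\Delta_wg(x)=g(x+w)-g(x)$.

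Fix such an $h$ and a number $R\ge R_M(\alpha,\tau)$. Each bounded sequence $W_0,W_1,\ldots\ge0$ defines a convex function
\begin{equation}\label{eq:Gamma}
\Gamma(x)=(1-\beta)\sum_{t\ge0}\beta^t\Big(\E\, h\Big(x+\sum_{0\le j<t}B_jW_j\Big)-R\,h(W_t)\Big).
\end{equation}
Let $\G$ be the family of all these functions. Informally, $\Gamma(x)$ is the online cost minus $R$ times the offline cost when a resource with load $x$ faces the future weights $W_0,W_1,\dots$. We use three facts about $\G$.
\begin{itemize}
\item[(G1)] The zero sequence gives $h\in\G$.
\item[(G2)] The constant sequence $W,W,\dots$ gives a $\Gamma$ with $\Gamma-h\ge\tau\Delta_Wh-Rh(W)$. Indeed, $h(x+nW)\ge h(x)+n\Delta_Wh(x)$ for integers $n\ge0$, and $(1-\beta)\sum_t\beta^tt\delta=\tau$.
\item[(G3)] Prepending $W$ to the sequence of $\Gamma$ gives a $\Gamma'\in\G$ with
\[\Gamma'-h=\beta\,(\Gamma-h+\delta\Delta_W\Gamma)-(1-\beta)Rh(W).\]
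\end{itemize}

\begin{lemma}\label{lem:hardy}
Every $\Gamma\in\G$ satisfies $\Gamma(x)\le\frac R\tau(\alpha\tau+\delta)^{1-\alpha}\,h(x)$ for all $x\ge0$.
\end{lemma}
\begin{proof}
Since $h^{1/\alpha}$ is subadditive, we may replace $x$ and $W_j$ by $h(x)^{1/\alpha}$ and $h(W_j)^{1/\alpha}$, and assume that $h(x)=x^\alpha$.

Extend the sequence backwards by $W_{-j}=xr^{-j}/\theta$ for $j\ge1$, so that $\E\sum_{j<0}B_jW_j=x$. Let $a_j=r^{-j}\,\E[B_jZ^{\alpha-1}]$, and note that $\sum_{j\ge1}a_j=R_M$. For $t\ge0$,
\[\E\Big(x+\sum_{0\le j<t}B_jW_j\Big)^\alpha\le\E\Big(\sum_{j\ge1}B_jW_{t-j}\Big)^\alpha\le\E\Big[Z^{\alpha-1}\sum_{j\ge1}B_jr^{-j}(r^jW_{t-j})^\alpha\Big]=\sum_{j\ge1}a_j\beta^{-j}W_{t-j}^\alpha.\]
The first inequality is Jensen's inequality over $(B_j)_{j<0}$, followed by a relabeling of the $B_j$. The second is Jensen's inequality with weights $B_jr^{-j}/Z$. Multiply by $\beta^t$ and sum over $t\ge0$. As $\beta^uW_u^\alpha=(x/\theta)^\alpha$ for all $u<0$, the right side becomes
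\[R_M\sum_{u\ge0}\beta^uW_u^\alpha+(x/\theta)^\alpha\sum_{j\ge1}ja_j.\]
Substituting in~\eqref{eq:Gamma} gives $\Gamma(x)\le(1-\beta)(x/\theta)^\alpha\sum_jja_j$.

Exchanging $B_j$ and $B_{j+1}$ shows that $\E[B_jZ^{\alpha-1}]$ is non-increasing in $j$. So Chebyshev's sum inequality, with weights $r^{-j}$, gives
\[\sum_jja_j\le\frac{\sum_jjr^{-j}}{\sum_jr^{-j}}\sum_ja_j=\frac{r}{r-1}R_M\le\frac{r\theta}{\delta}R.\]
Since $1-\beta=r^{-\alpha}\delta/\tau$, we obtain $\Gamma(x)\le\frac R\tau(r\theta)^{1-\alpha}x^\alpha$. Finally, $r\theta=\theta+\delta\ge\alpha\tau+\delta$.
\end{proof}

\section{Pricing a Convex Cost}\label{sec:price}
We keep the notation of \S\ref{sec:hardy}. A resource with reserve $v\ge0$ will offer a request of weight $w$ the price
\begin{equation}\label{eq:phi}
\phi(v,w)=\frac w\tau\,\inf_{W\ge w}\frac{v+R\,h(W)}{W}.
\end{equation}
This price is non-decreasing in $v$. For any weights $w_1,\dots,w_n$ with sum $W$,
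\begin{equation}\label{eq:budget}
\tau\sum_{k}\phi(v,w_k)\le v+R\,h(W).
\end{equation}
We say that $v$ {\em covers} a random load $X$ if $\E[\Gamma(X)-h(X)]\le v$ for all $\Gamma\in\G$. By (G1), this implies $v\ge0$. The next lemma says that a covering reserve yields a price of at least the marginal cost, and that saving the difference keeps the load covered.

\begin{lemma}\label{lem:reserve}
Let $X\ge0$ take finitely many values, let $w>0$, and let $c=\E\,\Delta_wh(X)$. For $y\in[0,1]$, let $X_y$ be $X$ plus $w$ times an independent Bernoulli variable with mean $y$. If $v$ covers $X_y$, then
\begin{enumerate}
\item[(a)] $\phi(v,w)\ge c$, and
\item[(b)] $v+\delta(\phi(v,w)-c)$ covers $X_{y+\delta}$, provided that $y+\delta\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $W\ge w$. For every $\Gamma\in\G$, convexity gives
\begin{equation}\label{eq:conv}
\E\,\Delta_w\Gamma(X)\le\E\,\Delta_w\Gamma(X_y)\le\frac wW\,\E\,\Delta_W\Gamma(X_y).
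\end{equation}
By (G2), $\tau\,\E\,\Delta_Wh(X_y)\le v+Rh(W)$. Together with~\eqref{eq:conv} for $\Gamma=h$, this gives $c\le\frac w{\tau W}(v+Rh(W))$. Taking the infimum over $W$ proves (a).

For (b), fix $\Gamma\in\G$ and let $G=\E[\Gamma(X_y)-h(X_y)]$, so that $G\le v$. Apply the covering hypothesis to the function $\Gamma'$ in (G3) and divide by $\beta$. As $1/\beta=1+\delta/\tau$, we get
\[G+\delta\,\E\,\Delta_W\Gamma(X_y)\le v+\frac\delta\tau\,(v+Rh(W)).\]
Add $w/W$ times this inequality to $1-w/W$ times the inequality $G\le v$. By~\eqref{eq:conv},
\[G+\delta\,\E\,\Delta_w\Gamma(X)\le v+\delta\,\frac{w}{\tau W}(v+Rh(W)).\]
The left side equals $\E[\Gamma(X_{y+\delta})-h(X_{y+\delta})]+\delta c$. Taking the infimum over $W$ proves (b).
\end{proof}

\section{Online Algorithm}\label{sec:alg}
The algorithm has a global parameter $M$. Each resource $e$ also has the following parameters, which are chosen in \S\ref{sec:dos}:
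\begin{itemize}
\item a threshold $a_e\ge0$ and a function $h_e$, convex of degree $\alpha_e$, with $f_e-h_e$ constant on $(a_e,\infty)$;
\item a number $R_e\ge R_M(\alpha_e,\tau)$, which together with $h_e$ defines a family $\G_e$ and a price $\phi_e$;
\item a number $\lambda_e$ with $\Gamma\le\lambda_eh_e$ for all $\Gamma\in\G_e$ (so $\lambda_e\ge1$ by (G1));
\item a start-up price $b_e(w)\ge0$ for each weight $w\ge1$.
\end{itemize}
A resource is {\em cold} while its load is at most $a_e$. If request $j$ raises its load above $a_e$, to the value $z$, then from that point on it is in {\em state} $\omega=(j,z)$. The algorithm keeps a reserve $v_e(\omega)$ for every state of positive probability, whether or not that state occurs. This reserve is created at the end of request $j$, with value $(\lambda_e-1)h_e(z)$.

Upon the arrival of request $i$, let $X_e$ be the random load of $e$, and do the following. All probabilities are over the algorithm's earlier random choices.
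\begin{enumerate}
\item For each resource $e$ and state $\omega$, compute $c_{i,e}(\omega)=\E[\Delta_{w_{i,e}}h_e(X_e)\mid\omega]$.
\item For each round $k=1,\dots,M$:
\begin{enumerate}
\item Obtain a reply $p_{i,k}$ from the oracle under the costs
\[d_e=\Pr[e\text{ is cold}]\cdot b_e(w_{i,e})+\sum_\omega\Pr[\omega]\cdot\phi_e(v_e(\omega),w_{i,e}).\]
\item For each $e\in p_{i,k}$ and each $\omega$, add $\frac1M\big(\phi_e(v_e(\omega),w_{i,e})-c_{i,e}(\omega)\big)$ to $v_e(\omega)$.
\end{enumerate}
\item Serve the request with $p_i=p_{i,k}$ for a uniformly random $k$.
\end{enumerate}
Steps 1 and 2 never use the outcomes of Step 3. So we may regard the replies $p_{i,k}$ and all reserves as fixed. For each $e$, the events $e\in p_i$ are then independent over $i$, with probabilities $x_{i,e}=|\{k:e\in p_{i,k}\}|/M$. For $M=1$ the algorithm is deterministic.

To state the guarantee, fix a resource and drop the subscript $e$. For a finite, possibly empty, list $A$ of weights, let $w(A)$ be their sum and $b(A)$ the sum of their start-up prices. Call $A$ {\em initial} if its entries other than the last sum to at most $a$. A number $\rho$ is {\em admissible} if the following hold for every initial list $A$ with sum $z$, every list $I$, and every $W\ge1$:
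\begin{itemize}
\item[(C1)] $f(z)\le b(A)$;
\item[(C2)] $\tau\, b(I)\le\rho f(w(I))$;
\item[(C3)] if $z>a$, then $f(z)+(\lambda-1)h(z)-b(A)+\tau\, b(I)+R\,h(W)\le\rho f(w(I)+W)$.
\end{itemize}

\begin{theorem}\label{thm:alg}
Suppose that $\rho_e$ is admissible for each resource $e$. Then for any solution $(p_i^*)$ with loads $\ell_e^*$, the expected cost of the algorithm is at most $\sum_e\rho_ef_e(\ell_e^*)$.
\end{theorem}
\begin{proof}
We first show that reserves never decrease. Fix a resource and a state $\omega=(j,z)$. Let $X$ be the load before the current request, conditioned on $\omega$. Let $y$ be $1/M$ times the number of completed rounds of this request that selected the resource. We claim that $v(\omega)$ always covers $X_y$. This holds at creation, because $X=z$ and $\Gamma\le\lambda h$. Each update preserves it by Lemma~\ref{lem:reserve}(b). After the last round of a request, $X_y$ is distributed as the conditional load before the next request. This proves the claim, and Lemma~\ref{lem:reserve}(a) shows that all updates are non-negative.

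Now fix a resource $e$ and an outcome of the random choices. Let $\omega=(j,z)$ be the final state of $e$. If $e$ stays cold, let $j=N$ and let $z$ be its final load. Let $A$ list the weights of the requests $i\le j$ with $e\in p_i$. This list is initial and has sum $z$. Put $\pi_{i,k}=b(w_{i,e})$ for $i\le j$. For $i>j$, put $\pi_{i,k}=\phi(v(\omega),w_{i,e})$, using the reserve at the start of round $(i,k)$. The cost $d_e$ in that round is exactly $\E\,\pi_{i,k}$. Define
\begin{align*}
C_e&=f(z)+\sum_{i>j}x_{i,e}\,c_{i,e}(\omega),\\
P_e&=b(A)+\frac1M\sum_{i>j}\ \sum_{k:\,e\in p_{i,k}}\pi_{i,k},\qquad\quad
P_e^*=\frac1M\sum_{i:\,e\in p_i^*}\ \sum_{k=1}^M\pi_{i,k}.
\end{align*}
Since $f-h$ is constant above $a$, we have $\E\,C_e=\E f(\ell_e)$. The event $i\le j$ depends only on the choices made before request $i$, so it is independent of the event $e\in p_i$. Hence $\E P_e=\frac1M\sum_{(i,k):e\in p_{i,k}}\E\,\pi_{i,k}$. Summing the oracle guarantee $d(p_{i,k})\le\tau\, d(p_i^*)$ over all rounds now gives $\sum_e\E P_e\le\tau\sum_e\E P_e^*$. It therefore suffices to prove, for every resource and outcome, that
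\begin{equation}\label{eq:goal}
C_e-P_e+\tau P_e^*\le\rho f(\ell_e^*).
\end{equation}

Let $I$ list the weights of the requests $i\le j$ with $e\in p_i^*$, and let $W=\ell_e^*-w(I)$. If $e$ stays cold, then $C_e-P_e=f(z)-b(A)$. Otherwise, let $\bar v\ge(\lambda-1)h(z)$ be the final value of $v(\omega)$. The update rule gives
\begin{equation}\label{eq:profit}
C_e-P_e=f(z)-b(A)+(\lambda-1)h(z)-\bar v.
\end{equation}
In both cases $C_e-P_e\le0$ by (C1). If $W=0$, then $P_e^*=b(I)$, and~\eqref{eq:goal} follows from (C2). If $W>0$, then $W\ge1$ and $e$ does not stay cold. The reserve never exceeds $\bar v$, so~\eqref{eq:budget} gives $\tau P_e^*\le\tau\,b(I)+\bar v+Rh(W)$. Adding this to~\eqref{eq:profit} cancels $\bar v$, and~\eqref{eq:goal} follows from (C3).
\end{proof}

\section{Application to \gnd\ with (D)oS Costs}\label{sec:dos}
For a resource with cost~\eqref{eq:dos}, take any $R_e$ with $R_M(\alpha_e,\tau)\le R_e\le R_1(\alpha_e,\tau)$, and set
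\[a_e=0,\qquad h_e(x)=\xi_ex^{\alpha_e},\qquad\lambda_e=R_e/\tau,\qquad b_e(w)=\sigma_e-\gamma_e+\lambda_eh_e(w),\]
where $\gamma_e=\min\{\sigma_e,(\lambda_e-1)\xi_e\}$. Lemma~\ref{lem:hardy} shows that $\lambda_e$ is a valid choice.

\begin{lemma}\label{lem:dos}
With these parameters, $\rho_e=\max\{\tau K(f_e),R_e\}$ is admissible.
\end{lemma}
\begin{proof}
Drop the subscript $e$, and scale so that $\xi=1$. A non-empty initial list consists of one weight $z\ge1$, and
\begin{equation}\label{eq:deficit}
f(z)+(\lambda-1)h(z)-b(z)=\gamma.
\end{equation}
As $\gamma\le\lambda-1\le(\lambda-1)h(z)$, this gives (C1).

For (C2), suppose first that $I$ consists of $n\ge1$ unit weights. Since $b(1)=\max\{f(1),\lambda\}$,
\[\tau\,b(I)=\max\{\tau nf(1),\,Rn\}\le\rho f(n).\]
Now increase one weight $w$. The left side of (C2) grows at rate $R\alpha w^{\alpha-1}$, which is at most the rate $\rho\alpha\,w(I)^{\alpha-1}$ of the right side. So (C2) holds for all lists.

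By~\eqref{eq:deficit}, (C2) and $R\le\rho$, condition (C3) follows from
\[\gamma\le\rho\,\big(f(x+W)-f(x)-W^\alpha\big),\qquad\text{where }x=w(I).\]
If $x=0$, the right side is $\rho\sigma\ge\gamma$. If $x\ge1$, it is $\rho((x+W)^\alpha-x^\alpha-W^\alpha)$. This is non-decreasing in $x$ and $W$, so it is at least $R(2^\alpha-2)$. Let $u=(1+1/\tau)^{1/\alpha}\in(1,2]$. Using $R\le R_1=(u-1)^{-\alpha}$,
\[\frac\gamma R\le\frac1\tau-\frac1R\le u^\alpha-1-(u-1)^\alpha\le2^\alpha-2.\]
The last step holds because $u^\alpha-(u-1)^\alpha$ is non-decreasing in $u$.
\end{proof}

Take $R_e=R_M(\alpha_e,\tau)$. By Theorem~\ref{thm:alg} and Lemmas~\ref{lem:R} and~\ref{lem:dos}, the algorithm has ratio $\max\{\tau K,R_M(\alpha,\tau)\}$.

For $M=1$, each resource has at most one state. The infimum in~\eqref{eq:phi} is attained at $W=\max\{w,(v/((\alpha_e-1)R_e\xi_e))^{1/\alpha_e}\}$ when $\alpha_e>1$, and $\phi_e(v,w)=\xi_ew$ when $\alpha_e=1$. So each request takes one oracle call and $O(m)$ operations, which proves Theorem~\ref{thm:upper}(i).

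For $M=\lceil\alpha/\epsilon\rceil$, Lemma~\ref{lem:R}(b) gives $R_M\le\e^\epsilon R_\infty$. It remains to bound the running time.

\subsection{Polynomial Time Implementation}
A resource has at most $N$ states. State $(j,w_{j,e})$ has probability $x_{j,e}\prod_{i<j}(1-x_{i,e})$. Only $R_e$ and $c_{i,e}(\omega)$ have to be approximated.

Let $Z'$ be the sum of the first $n$ terms of $Z$. In the $L_{\alpha_e}$ norm, $\|Z'\|\le\|Z\|\le\|Z'\|+r^{-n}\|Z\|$. So a value of $n$ depending only on $\alpha,\tau,\epsilon$ gives an upper estimate of $R_M(\alpha_e,\tau)$ within a factor $\e^\epsilon$. We let $R_e$ be the smaller of this estimate and $R_1(\alpha_e,\tau)$.

Let $\eta=\epsilon/\alpha$. For each state we maintain the distribution of a rounded copy $\hat X$ of the conditional load $X$. After request $i$, it is rounded down to an integer power of $\exp(\eta/(2i^2))$. Then $\hat X\le X\le\e^\eta\hat X$, and $\hat X$ takes $O(1+N^2\eta^{-1}\log\sum_iw_{i,e})$ values. By convexity and homogeneity,
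\[\Delta_wh_e(\hat X)\le\Delta_wh_e(X)\le\Delta_{\e^\eta w}h_e(\e^\eta\hat X)\le\e^\epsilon\Delta_wh_e(\hat X).\]
So we can compute an estimate $\hat c\in[\e^{-\epsilon}c,\,c]$ of each $c=c_{i,e}(\omega)$. Using $\hat c$ makes each update at least as large as Lemma~\ref{lem:reserve} requires. Hence the reserves still cover the true conditional loads and never decrease. The proof of Theorem~\ref{thm:alg} then applies with $\hat c$ in the definition of $C_e$, which lowers $C_e$ by a factor of at most $\e^\epsilon$. Rescaling $\epsilon$ completes the proof of Theorem~\ref{thm:upper}(ii).

\subsection{More General Cost Functions}
\paragraph{REP cost functions} As in~\cite{NW}, split each resource into one copy per monomial, and let each reply use all the copies. Assign $\sigma_e$ to the copy that minimizes $(\sigma_e/\xi_{e,j})^{1/\alpha_{e,j}}$. This gives an equivalent (D)oS instance with $K\le1+Q$. An oracle for it is obtained by adding the costs of the copies. Theorem~\ref{thm:general}(i) follows.

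\paragraph{Arbitrary costs at low loads} For Theorem~\ref{thm:general}(ii), fix a resource. Let $h(x)=xf(a)/a$ for $x\le a$, and $h(x)=f(x)$ for $x>a$. Since $a$ minimizes the average cost, $h$ is convex of degree $\alpha$ and $h\le f$ on $[1,\infty)$. Also $f\le K'h$ on $[1,a]$. Set
\[R=R_M(\alpha,\tau),\qquad\rho=\max\{\tau K',R\},\qquad\lambda=2^{1-\alpha}R/\tau,\qquad b=(\rho/\tau)\,h.\]
By Lemma~\ref{lem:hardy}, this $\lambda$ is valid whenever $\alpha\tau+1/M\ge2$. That holds if $M=1$ or $\alpha\tau\ge2$.

Let $A$ be an initial list with sum $z$. Recall that $h$ is linear on $[0,a]$. If $z\le a$, then $b(A)=(\rho/\tau)h(z)\ge f(z)$. If $z>a$, let $w$ be the last entry of $A$. By subadditivity of $h^{1/\alpha}$,
\[b(A)=\frac\rho\tau\big(h(z-w)+h(w)\big)\ge\frac\rho\tau\,2^{1-\alpha}h(z)\ge f(z)+(\lambda-1)h(z).\]
This proves (C1), and shows that the first three terms in (C3) have a non-positive sum. Conditions (C2) and (C3) now follow from superadditivity of $h$, together with $h\le f$ and $R\le\rho$. Theorem~\ref{thm:alg} and Lemma~\ref{lem:R}(b) complete the proof.

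\section{Lower Bounds}\label{sec:lb}
We now prove Theorem~\ref{thm:lower}. In our instances, each request has the same weight on all resources. It has some {\em ordinary} replies, and a {\em planted} reply $H$ that the offline solution uses. For the randomized bounds we give a distribution over instances, so by Yao's principle we may assume that the algorithm is deterministic.

If $\tau=1$, set $\tau'=s=1$. In this case $H$ will be one of the ordinary replies, and the algorithm may see the whole reply collection.

If $\tau>1$, fix a rational $\tau'\in(1,\tau)$, and let $s\to\infty$ with $s$ and $s/\tau'$ integers. We will have $m=\Theta(s)$, while the weights and the number of requests stay bounded. The {\em default answer} to a query $d$ is a cheapest ordinary reply, with ties broken in a fixed order. The oracle returns it if its cost is at most $\tau\,d(H)$. Otherwise the oracle {\em rejects} it and returns $H$. This is a $\tau$-approximate oracle.

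We may assume that the algorithm, before committing to a reply, makes one last query with cost zero on that reply and cost one elsewhere. If the default answer to this query is accepted, it has cost zero, so it is contained in the chosen reply.

\begin{lemma}\label{lem:hide}
Let $\tau>1$ and $U\subseteq E$. For any fixed query, the default answer is rejected with probability $\e^{-\Omega(m)}$ in each of the following cases.
\begin{enumerate}
\item[(a)] $|U|\ge2s$, all $s$-element subsets of $U$ are ordinary, and $H$ is a uniformly random subset of $U$ of size $s/\tau'$.
\item[(b)] $U$ is split into a constant number $M$ of parts, and deleting at most $L=\Omega(m)$ elements from any part gives an ordinary reply. Each element of $U$ is in $H$ independently with probability $1/(M\tau')$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (a) put $L=s$ and $\kappa=s/|U|$. In case (b) put $\kappa=1/M$. In both cases $\kappa L=\Omega(m)$. If fewer than $L$ elements of $U$ have positive cost, then some ordinary reply has cost zero and there is no rejection. Otherwise, scale $d$ so that its $L$-th largest value on $U$ is $1$, and let $\tilde d=\min\{d,1\}$. Then $\tilde d(U)\ge L$.

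Some ordinary reply has $d$-cost at most $\kappa\tilde d(U)$. In case (a), take the $s$ cheapest elements of $U$. In case (b), take the part of least $\tilde d$-cost, and delete from it the $L$ most expensive elements of $U$. A rejection therefore implies
\[\tilde d(H)\le d(H)<\frac\kappa\tau\,\tilde d(U)=\frac{\tau'}\tau\,\E\,\tilde d(H).\]
By the Chernoff bound, which also holds for sampling without replacement~\cite{Hoe}, this has probability at most $\exp(-(1-\tau'/\tau)^2\kappa L/(2\tau'))$.
\end{proof}

\paragraph{The bound $\tau K(f)$ for randomized algorithms} Fix integers $n\ge1$ and $k\ge2$. Choose a uniformly random chain $E=U_1\supset\dots\supset U_n\supset H$ with $|U_i|=sk^{n+1-i}$ and $|H|=s/\tau'$. Request $i$ has weight $1$. Its ordinary replies are the $s$-element subsets of $U_i$, and its planted reply is $H$. The optimum is at most $(s/\tau')f(n)$.

If $\tau=1$, let $p_i$ be the algorithm's reply. If $\tau>1$, simulate the algorithm, within its query budget, with default answers to all queries. Let $p_i$ be the last answer during request $i$. The simulated queries for request $i$ depend only on $U_1,\dots,U_i$, and given these sets $H$ is uniform in $U_i$. By Lemma~\ref{lem:hide}(a) and a union bound, the real run agrees with the simulation with probability $1-o(1)$. In that event its $i$-th reply contains $p_i$, for every $i$.

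In both cases, $p_i$ is an $s$-element subset of $U_i$ determined by $U_1,\dots,U_i$. Put $U_{n+1}=\emptyset$. The sets $p_i\setminus U_{i+1}$ are disjoint, and each has expected size at least $(1-1/k)s$. So the expected online cost is at least $(1-1/k-o(1))\,nsf(1)$. Let $k\to\infty$ and $\tau'\to\tau$, and take the supremum over $n$. This gives the bound $\tau K(f)$.

\medskip
For the two remaining bounds, multiply all weights by a large constant. This makes the start-up cost an arbitrarily small fraction of the cost of any used resource, so we may calculate with $f(x)=x^\alpha$.

\paragraph{The bound $R_1$ for deterministic algorithms} Let $\beta=\tau'/(1+\tau')$, $r=\beta^{-1/\alpha}$ and $m=ks$, where $k$ is a large constant. There are $n$ phases $t=0,\dots,n-1$, and $U_0=E$. Phase $t$ starts with $U=U_t$ and $U_{t+1}=\emptyset$, and repeats the following while $|U|\ge3s$.
\begin{enumerate}
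\item Issue a request of weight $r^t$ whose ordinary replies are the $s$-element subsets of $U$.
\item If $\tau=1$, let $p$ be the algorithm's reply. Otherwise simulate it with default answers, and let $p$ be the last answer.
\item Choose $H\subseteq U\setminus p$ of size $s/\tau'$. If $\tau>1$, choose it so that none of the simulated answers is rejected. This is possible by Lemma~\ref{lem:hide}(a), applied to $U\setminus p$, and a union bound. The algorithm's real reply then contains $p$.
\item Remove $p\cup H$ from $U$, and add $p$ to $U_{t+1}$.
\end{enumerate}
A $\beta$ fraction of the removed resources moves to $U_{t+1}$. So the planted replies of phase $t$ cover $((1-\beta)\beta^t-O(n/k))\,m$ resources. All planted replies are disjoint, so each of these resources has offline load $r^t$. Its online load is at least $\sum_{j<t}r^j$. Since $\beta^tr^{t\alpha}=1$, letting $k\to\infty$ shows that the ratio is at least
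\[\frac1n\sum_{t=0}^{n-1}\Big(\sum_{j=1}^tr^{-j}\Big)^\alpha.\]
As $n\to\infty$ this tends to $(r-1)^{-\alpha}=R_1(\alpha,\tau')$. Now let $\tau'\to\tau$.

\paragraph{The bound $R_\infty$ for randomized algorithms} Fix $M\ge2$ and $n$. Let $\beta=1-1/(M\tau')$ and $r=\beta^{-1/\alpha}$. The resources are $E=U_0=[M]^n\times[s]$, and $e_0,\dots,e_{n-1}$ denote the first $n$ coordinates of a resource $e$. Request $t=0,\dots,n-1$ has weight $r^t$. It splits $U_t$ into $M$ parts according to the value of $e_t$.
\begin{itemize}
\item If $\tau=1$, the replies are the parts, and $H_t$ is a uniformly random part.
\item If $\tau>1$, the ordinary replies and $H_t\subseteq U_t$ are as in Lemma~\ref{lem:hide}(b), with $L=\lfloor\eta m\rfloor$ for a small constant $\eta>0$.
\end{itemize}
We set $U_{t+1}=U_t\setminus H_t$. The sets $H_t$ are disjoint and $\E|H_t|=(1-\beta)\beta^tm$. So the expected optimum is at most $n(1-\beta)m$.

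Let the $B_j$ be independent Bernoulli variables with mean $1/M$. We claim that, up to an error of $(O(\eta)+o(1))m$ when $\tau>1$, the expected online cost on $H_t$ is at least
\begin{equation}\label{eq:Ht}
(1-\beta)\beta^tm\cdot\E\Big(\sum_{0\le j<t}B_jr^j\Big)^\alpha=(1-\beta)m\cdot\E\Big(\sum_{j=1}^tB_jr^{-j}\Big)^\alpha.
\end{equation}

Suppose that $\tau=1$. Then $|H_t|$ is not random. Let $a_j$ and $a_j^*$ be the indices of the online and planted parts in request $j$. For a uniformly random $e\in H_t$, the pairs $(a_j^*,e_j)$ with $j<t$ are independent uniform pairs of distinct indices. The choice $a_j$ depends only on $a_0^*,\dots,a_{j-1}^*$. So the events $e_j=a_j$ are independent, each with probability $1/M$. This gives~\eqref{eq:Ht}.

Suppose that $\tau>1$. Until a rejection occurs, the queries for request $j$ are determined by $H_0,\dots,H_{j-1}$. By Lemma~\ref{lem:hide}(b), with probability $1-o(1)$ every online reply contains all but at most $L$ elements of some part $a_j$. By the law of large numbers, with probability $1-o(1)$ the set $H_t$ contains $(1\pm o(1))(1-\beta)\beta^ts$ elements of each block $\{z\}\times[s]$, $z\in[M]^n$. Summing over the blocks gives~\eqref{eq:Ht}, whatever the indices $a_j$ are. The at most $nL$ deleted elements account for the $O(\eta m)$ error.

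Sum~\eqref{eq:Ht} over $t$. Let $\eta\to0$ and then $n\to\infty$. Since $1/\beta=1+\frac{1/M}{\tau'-1/M}$, the ratio is at least $R_M(\alpha,\tau'-1/M)$. Letting $M\to\infty$ and using Lemma~\ref{lem:R}(b), it is at least $R_\infty(\alpha,\tau_0)$ for every $0<\tau_0<\tau$. Monotone convergence as $\tau_0\uparrow\tau$ gives $R_\infty(\alpha,\tau)$.

Together with Appendix~\ref{app:route}, this proves Theorem~\ref{thm:lower}.

{\small
\begin{thebibliography}{AAZZ12}
\bibitem[AAG$^+$95]{AAG} B.~Awerbuch, Y.~Azar, E.~Grove, M.-Y.~Kao, P.~Krishnan and J.~Vitter. Load balancing in the $L_p$ norm. {\em FOCS}, 1995.
\bibitem[AAZ16]{AAZ} M.~Andrews, S.~Antonakopoulos and L.~Zhang. Minimum-cost network design with (dis)economies of scale. {\em SIAM J. Comput.}, 45(1), 2016.
\bibitem[AAZZ12]{AAZZ} M.~Andrews, A.~Fern\'andez Anta, L.~Zhang and W.~Zhao. Routing for power minimization in the speed scaling model. {\em IEEE/ACM Trans. Netw.}, 20(1), 2012.
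\bibitem[AIK$^+$20]{AIK} A.~Antoniadis, S.~Im, R.~Krishnaswamy, B.~Moseley, V.~Nagarajan, K.~Pruhs and C.~Stein. Hallucination helps: Energy efficient virtual circuit routing. {\em SIAM J. Comput.}, 49(1), 2020.
\bibitem[AZ06]{AZ} M.~Andrews and L.~Zhang. Logarithmic hardness of the undirected edge-disjoint paths problem. {\em J. ACM}, 53(5), 2006.
\bibitem[BK25]{BK} S.~Borst and D.~Kashaev. Improved online load balancing in the two-norm. arXiv:2511.03345, 2025.
\bibitem[Car08]{Car} I.~Caragiannis. Better bounds for online load balancing on unrelated machines. {\em SODA}, 2008.
\bibitem[EKLS20]{EKLS} Y.~Emek, S.~Kutten, R.~Lavi and Y.~Shi. Approximating generalized network design under (dis)economies of scale with applications to energy efficiency. {\em J. ACM}, 67(1), 2020.
\bibitem[FPS02]{FPS} M.~Faloutsos, R.~Pankaj and K.~Sevcik. The effect of asymmetry on the on-line multicast routing problem. {\em Int. J. Found. Comput. Sci.}, 13(6), 2002.
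\bibitem[FPV25]{FPV} M.~Fischer, D.~Paccagnan and C.~Vinci. Optimal competitive ratio for optimization problems with congestion effects. {\em APPROX/RANDOM}, 2025.
\bibitem[GKP12]{GKP} A.~Gupta, R.~Krishnaswamy and K.~Pruhs. Online primal-dual for non-linear optimization with applications to speed scaling. {\em WAOA}, 2012.
\bibitem[Hoe63]{Hoe} W.~Hoeffding. Probability inequalities for sums of bounded random variables. {\em J. Amer. Statist. Assoc.}, 58, 1963.
\bibitem[HPYZ26]{HPYZ} Z.~Huang, K.~Patton, P.~Yang and J.~Zhao. Online correlated exponential clocks. arXiv:2611.11133, 2026.
\bibitem[KST19]{KST} M.~Klimm, D.~Schmand and A.~T\"onnis. The online best reply algorithm for resource allocation problems. {\em SAGT}, 2019.
\bibitem[LLN26]{LLN} K.~Li, Y.~Li and V.~Nagarajan. Tight analysis for online generalized network design with power functions. arXiv:2611.30912, 2026.
\bibitem[MS18]{MS} K.~Makarychev and M.~Sviridenko. Solving optimization problems with diseconomies of scale via decoupling. {\em J. ACM}, 65(6), 2018.
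\bibitem[NW20]{NW} V.~Nagarajan and L.~Wang. Online generalized network design under (dis)economies of scale. arXiv:2007.07721, 2020. Journal version in {\em Math. Oper. Res.}, 2024.
\bibitem[Ose12]{Ose} A.~Osekowski. {\em Sharp Martingale and Semimartingale Inequalities}. Birkh\"auser, 2012.
\end{thebibliography}
}

\appendix
\section{Estimating the Constants}\label{app:const}
\begin{proof}[Proof of Lemma~\ref{lem:R}]
(a) Increasing $\alpha$ increases $Z$ pointwise, and so it increases $\|Z\|_\alpha$. As $\|Z\|_\alpha\ge\theta\ge1$, it also increases $R_M=\|Z\|_\alpha^\alpha$. Next, $rZ$ is $B_1$ plus an independent copy of $Z$. Hence
\[(1+\delta/\tau)R_M=(1-\delta)R_M+\delta\,\E(1+Z)^\alpha.\]
By Minkowski's inequality, $(1+1/\tau)R_M=\E(1+Z)^\alpha\le(1+R_M^{1/\alpha})^\alpha$. This rearranges to $R_M\le R_1$.

(b) Increasing $\tau$ also increases $Z$ pointwise. Let $\ell=\tau\ln(1+\delta/\tau)$, so that $1\le\delta/\ell\le1+\delta/\tau$. Let $N_j$ count the Poisson points in $((j-1)\ell,j\ell]$. Since $r^{-j}=\e^{-j\ell/(\alpha\tau)}$, we have $\sum_jN_jr^{-j}\le D$.

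The variable $(\delta/\ell)N_j$ has mean $\delta$ and takes no value in $(0,1)$. Outside $(0,1)$, a convex function $g$ lies above the line through $(0,g(0))$ and $(1,g(1))$. So $\E g(B_j)\le\E g((\delta/\ell)N_j)$. Replacing the $B_j$ one at a time in the partial sums of $Z$ gives $R_M\le(\delta/\ell)^\alpha R_\infty$.

Conversely, $\Pr[N_j\ge1]\le\delta$, so $Z$ stochastically dominates $\sum_j\min\{N_j,1\}r^{-j}$. As $M\to\infty$, any finite set of Poisson points eventually falls into distinct intervals, so this sum tends to $D$ almost surely. Fatou's lemma gives $\liminf R_M\ge R_\infty$.
\end{proof}

\paragraph{Asymptotics} Let $t=\ln(1+1/\tau)\le\ln2$. From $t/\alpha\le\e^{t/\alpha}-1\le(t/\alpha)\e^{t/\alpha}$ we get $\frac12(\alpha/t)^\alpha\le R_1\le(\alpha/t)^\alpha$. We now show that, with absolute constants,
\[R_\infty(\alpha,\tau)=\Theta\big((c_\tau\alpha)^\alpha\big),\qquad\text{where }c_\tau=\frac{\e^{\tau J(t)-1}}t\ \text{ and }\ J(x)=\int_0^x\frac{\e^u-1}u\,du.\]
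In particular $c_1\approx1.2226$.

The exponential formula for Poisson processes gives $\E\,\e^{xD}=\e^{\alpha\tau J(x)}$. Let $\tilde\E$ denote expectation under the measure with density proportional to $\e^{tD}$, and let $Y=tD/\alpha$. Then
\[R_\infty=(c_\tau\alpha)^\alpha\cdot\tilde\E\big[(Y\e^{1-Y})^\alpha\big].\]
The last factor is at most $1$. Under the new measure, $Y$ has mean $t\tau J'(t)=1$ and variance $t^2\tau J''(t)/\alpha\le t/\alpha$, since $J''\le J'$. By Chebyshev's inequality, $|Y-1|\le0.9/\sqrt\alpha$ with probability at least $0.14$. On this event $\ln Y+1-Y\ge-2(Y-1)^2\ge-2/\alpha$. So the last factor is at least $0.14\,\e^{-2}$.

\section{Lower Bounds for Multicommodity Routing}\label{app:route}
Let $\tau=1$. Given an ordered set of resources and a finite set of potential requests, build a directed acyclic graph as follows. Each resource is a separate edge with cost $f$. Each potential request has its own source and sink. For each of its replies, add {\em connector} edges that join the source, the resources of the reply in order, and the sink. Connectors cost $\zeta f$, where $\zeta>0$ is small enough to make their total cost negligible.

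If all replies are singletons, the source-sink paths correspond exactly to the replies. This handles the first two constructions of \S\ref{sec:lb}. In the third, a path could use the connectors of other requests. We prevent this by first taking a random lift of the instance.

Let $E$ be the resource set of the third construction, and let $\mathcal R$ be the set of all requests that can occur in it. Fix $\epsilon>0$ and a large constant $C$, and let $S\to\infty$. The new resources are $E\times[C]\times[S]$, in lexicographic order, and the new requests are $\mathcal R\times[S]$. For each $(i,e,c)\in\mathcal R\times E\times[C]$, choose an independent uniform permutation $\varphi_{i,e,c}$ of $[S]$. Request $(i,u)$ has the weight of $i$. For each reply $p$ of $i$, it has the reply
\[\{(e,c,\varphi_{i,e,c}(u)):e\in p,\ c\in[C]\}.\]
When $i$ arrives in the original instance, we present all $S$ of its copies. Giving every copy the optimal reply of $i$ costs exactly $CS$ times the original optimum.

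Fix an original request sequence and a choice of reply for each of the $nS$ copies. Let $y_i$ be the empirical distribution of the choices for the copies of $i$. Let $F(y)$ be the expected cost in the original instance when each reply is drawn independently from $y_i$. Over the random permutations, the lifted cost has mean $CS\cdot F(y)$. It depends on $O(CS)$ permutation values, and a transposition changes it by $O(1)$. Exposing these values one at a time and applying Azuma's inequality, the cost is below $CS(F(y)-\epsilon)$ with probability $\exp(-\Omega(\epsilon^2CS))$. The implied constants here depend only on the original construction. There are $O(M^{nS})$ sequences and choices. So for large $C$, with probability $1-o(1)$, all of them have cost at least $CS(F(y)-\epsilon)$.

Now consider the bipartite graph that joins each new request to the resources in its replies. For fixed $l$, it has $O(S^l)$ potential cycles of length $l$, each present with probability at most $(S-l)^{-l}$. So the expected number of cycles of length at most $2C|E|$ is $O(1)$. Fix permutations that satisfy the cost bound and create only $O(1)$ such cycles. Delete the requests on these cycles, which changes all costs by $O(1)$, and build the directed graph from what remains.

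A path from the source of a request $j$ to its sink visits distinct resources $e_1,\dots,e_l$. We have $l\le C|E|$, because the pair $(e,c)$ increases along the path. Listing the owners of its connectors gives a closed walk $j,e_1,j_1,e_2,\dots,e_l,j$ in the bipartite graph. Suppose that some owner differs from $j$. Then some resource has two different neighbors on the walk. As it is visited only once, it lies on a cycle of length at most $2l$, which is impossible. So all the connectors belong to $j$. The replies of $j$ are pairwise disjoint, and hence the path follows one of them.

Finally, a deterministic online routing algorithm determines each $y_i$ from the original requests seen so far (give the deleted copies arbitrary fixed replies). Sampling from $y_i$ is then a randomized online algorithm for the original instance, with expected cost $F(y)$. Letting $S\to\infty$ and $\epsilon\to0$ transfers the lower bound $R_\infty(\alpha,1)$ to routing.

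\end{document}
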